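\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,footskip=1.5em]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EKR}{\mathrm{EKR}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\let\eps\varepsilon

\begin{document}

\title[Transference for theorems of Erd\H{o}s--Ko--Rado type]{A transference principle for theorems of Erd\H{o}s--Ko--Rado type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Retain each edge of a graph independently with probability $p$. How small can $p$ be if the independence number is to stay the same? For Kneser graphs the answer is a random analogue of the Erd\H{o}s--Ko--Rado theorem, whose known proofs rest on results specific to set systems. We answer the question for general graphs attaining the ratio bound. If the bound is attained by a weighting of an $N$-vertex graph, with weights in $[-1,1]$, least eigenvalue $-\tau$ and $m$ eigenvalues below $-\tau/2$, then $p\ge 16m\log N/\tau$ suffices. For vertex-transitive graphs satisfying a few algebraic conditions we prove a hitting time theorem, and hence find the sharp threshold; no stability theorem is assumed. This gives the thresholds for the Erd\H{o}s--Ko--Rado theorems for vector spaces, for several families of polar spaces and for words. For regular edge-transitive graphs, we show that the Lov\'asz theta function also survives exactly; in particular, very sparse random subgraphs of Kneser graphs have the same Shannon capacity as the Kneser graphs themselves.
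\end{abstract}

\maketitle

\section{Introduction}
Sparse random analogues of extremal theorems were at first proved one at a time. The subject changed when Conlon and Gowers~\cite{CG}, Schacht~\cite{Sch}, Balogh, Morris and Samotij~\cite{BMS} and Saxton and Thomason~\cite{ST} identified properties which are shared by many extremal theorems and which, by themselves, force a random analogue to hold. The purpose of this paper is to do the same for the Erd\H{o}s--Ko--Rado theorem and its relatives, in a model where the conclusion one seeks is exact.

The Kneser graph $K(n,r)$ has the $r$-subsets of $[n]=\{1,\dots,n\}$ as its vertices, with disjoint sets adjacent. The theorem of Erd\H{o}s, Ko and Rado~\cite{EKR} says that for $n>2r$ its independence number is $\binom{n-1}{r-1}$, and the only independent sets of this size are the \emph{stars}, each consisting of all the sets through one point. For a graph $G$, let $G_p$ be the spanning subgraph in which every edge is kept with probability $p$, independently of the others. Bollob\'as, Narayanan and Raigorodskii~\cite{BNR} asked when $\alpha(G_p)=\alpha(G)$ for $G=K(n,r)$, and found the threshold for $r=o(n^{1/3})$. Balogh, Bollob\'as and Narayanan~\cite{BBN} showed that an inverse power of $\binom{n-1}{r-1}$ suffices whenever $r\le(1/2-\eps)n$. After further work by Das and Tran~\cite{DT} and by Devlin and Kahn~\cite{DK}, the sharp threshold was found for all $n>2r$ by Balogh, Krueger and Luo~\cite{BKL}. They proved a hitting time theorem for $n=2r+1$ and conjectured one in general; for this, see the recent work of Yang~\cite{Yang}.

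These proofs use the fine structure of set systems, in the form of the Hilton--Milner theorem, the Kruskal--Katona theorem, or stability theorems from the analysis of Boolean functions. Other graphs have accordingly required separate treatment; see~\cite{KR} for distance graphs. For arbitrary graphs, Pokhachevskiy and Raigorodskii~\cite{PR} give sufficient conditions for the asymptotic statement $\alpha(G_p)=(1+o(1))\alpha(G)$, and apply them to $t$-intersecting families and to the $q$-analogues of Kneser graphs. We are not aware of a general result with an exact conclusion.

Yet many theorems of Erd\H{o}s--Ko--Rado type have a common proof, which is the subject of the book of Godsil and Meagher~\cite{GM}. Let $G$ be a graph on $N$ vertices. By a \emph{certificate} for $G$ we mean a real symmetric matrix $W$, indexed by the vertices, such that $|W_{xy}|\le1$ for all $x,y$, such that $W_{xy}=0$ unless $xy$ is an edge, and whose row sums all equal some $d>0$. If $-\tau$ is the least eigenvalue of $W$, then the \emph{ratio bound} of Delsarte and Hoffman states that
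\[
\alpha(G)\le\frac{\tau N}{d+\tau}.
\]
We call $W$ \emph{tight} if equality holds. Our first result says that every tight certificate yields a random analogue. It requires no symmetry and no knowledge of the extremal sets.

\begin{theorem}\label{t:general}
Let $G$ be a graph on $N$ vertices with a tight certificate $W$. Suppose that $W$ has least eigenvalue $-\tau$, and that $m$ of its eigenvalues, counted with multiplicity, are less than $-\tau/2$. If $p\ge16m\log N/\tau$, then
\[
\Prob\bigl(\alpha(G_p)=\alpha(G)\bigr)\ge1-3N^{-4}.
\]
\end{theorem}

For $K(n,r)$ with $r\le(1/2-\eps)n$, the adjacency matrix has $\tau=\binom{n-r-1}{r-1}$ and $m\le n^{C(\eps)}$, so this is already within a polynomial factor of the threshold. The factor $m$ cannot simply be deleted. Indeed, the adjacency matrix of a $d$-regular bipartite graph is tight with $\tau=d$, and here $\alpha(G_p)=\alpha(G)$ means that $G_p$ has a perfect matching. Goel, Kapralov and Khanna~\cite{GKK} constructed such graphs in which this requires $p$ to be much larger than $\log N/d$.

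Our main result finds the exact moment at which the independence number settles down. Give the edges of $G$ independent arrival times, each exponential with mean $1$, and let $G^T$ consist of the edges that have arrived by time $T$. Thus $G^T$ is distributed as $G_p$ with $p=1-e^{-T}$. Let $T_\alpha$ be the first time at which $\alpha(G^T)=\alpha(G)$, and let $T_\EKR$ be the first time at which $G^T$ and $G$ have the same maximum independent sets. Call the maximum independent sets of $G$ \emph{extremal}. For $j=1,2$, let $T_j$ be the first time at which, for every extremal set $S$, every vertex outside $S$ has at least $j$ neighbours in $S$. The obstruction that disappears at time $T_1$ is the most obvious one, and under the following conditions it is the only one.

\begin{theorem}\label{t:main}
Let $G$ be a vertex-transitive graph on $N$ vertices whose adjacency matrix is a tight certificate. Let $E$ be the eigenspace of the least eigenvalue $-\tau$, and let $\gamma\in(0,1]$ be such that every other eigenvalue is at least $-(1-\gamma)\tau$. Let $Q\ge\max\{10,\log N\}$ be an integer such that
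\begin{enumerate}[\upshape(i)]
\item $\dim E<Q$,
\item $E$ is the kernel of an integer matrix whose rows have $\ell_1$-norm at most $Q$, and
\item $G$ has at most $Q$ extremal sets.
\end{enumerate}
If $\gamma\tau\ge24$ and $\gamma\log N\ge500\log Q$, then with probability tending to $1$ as $N\to\infty$, we have $T_\alpha=T_1$, $T_\EKR=T_2$ and
\[
\frac{\log N-\log\log N}{\tau}\le T_1\le T_2\le\frac{\log N+3\log Q}{\tau-1}.
\]
\end{theorem}

In the classical examples, the hypotheses can be read off from the eigenvalues and from the equality case of the deterministic theorem. Here are three. In each, an independent set is an intersecting family.

\begin{corollary}\label{c:examples}
There is an absolute constant $r_0$ with the following property. Let $r\ge r_0$, and let $G$ be one of the following graphs, with $N$ vertices.
\begin{enumerate}[\upshape(a)]
\item The $r$-dimensional subspaces of $\mathbb{F}_q^n$, where $n\ge2r$, adjacent when they meet trivially. Here $\tau=q^{r(r-1)}\qb{n-r-1}{r-1}$.
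\item The generators of a polar space of rank $r$ over $\mathbb{F}_q$, adjacent when they meet trivially. The space is $Q^-(2r+1,q)$, with parameter $c=2$; or $H(2r,q)$, with $c=3/2$; or, if $r$ is even, $Q(2r,q)$ or $W(2r-1,q)$, with $c=1$. Here $\tau=q^{\binom{r-1}{2}+c(r-1)}$.
\item The words in $[q]^r$, where $q\ge3$, adjacent when they differ in every position. Here $\tau=(q-1)^{r-1}$.
\end{enumerate}
Then $T_\alpha=T_1$ and $T_\EKR=T_2$ with high probability. As $r\to\infty$, uniformly in the other parameters, $p=\log N/\tau$ is a sharp threshold both for $\alpha(G_p)=\alpha(G)$ and for $G_p$ to have the same maximum independent sets as $G$.
\end{corollary}

Theorem~\ref{t:main} also applies to $K(n,r)$ when $r\ge r_0$ and $n\ge2r+r_0\log r$. We claim no novelty for that case, and our theorem does not reach the graphs with $n-2r$ bounded that are treated in~\cite{BKL}.

Weighted certificates give access to $t$-intersecting families. Let $K(n,r,t)$ be the graph on the $r$-subsets of $[n]$ in which two sets are adjacent if they share fewer than $t$ points. Wilson~\cite{Wil} proved that its independence number is $\binom{n-t}{r-t}$ for $n\ge(t+1)(r-t+1)$. We obtain a random analogue throughout this range.

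\begin{corollary}\label{c:wilson}
For every $t\ge2$ there is a $C>0$ such that the following holds. Let $r\ge4t$ and $n\ge(t+1)(r-t+1)$, and put $M=\binom{n-r-1}{r-t}$. Then, as $n\to\infty$,
\[
\Prob\left(\alpha\bigl(K(n,r,t)_p\bigr)=\binom{n-t}{r-t}\right)\to
\begin{cases}
1&\text{if }p\ge n^{C\log r}/M,\\
0&\text{if }p\le1/M.
\end{cases}
\]
In particular, the threshold is $M^{-1+o(1)}$ as $r\to\infty$.
\end{corollary}

Finally, in an edge-transitive graph the certificate itself can be rebuilt inside $G_p$. We state this in terms of the theta function $\vartheta$ of Lov\'asz~\cite{Lov}.

\begin{theorem}\label{t:theta}
There is an absolute constant $C$ such that the following holds. Let $G$ be a $d$-regular edge-transitive graph on $N$ vertices, with $d\ge1$. Suppose that its least eigenvalue $-\tau$ has multiplicity $m$, and that every other eigenvalue is at least $-(1-\gamma)\tau$, where $\gamma\in(0,1]$. If
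\[
pd\ge C\left(m+\Bigl(\frac{d}{\gamma\tau}\Bigr)^2\right)\log^2N,
\]
then $\vartheta(G_p)=\vartheta(G)$ with probability at least $1-1/N$.
\end{theorem}

The Shannon capacity of a graph lies between $\alpha$ and $\vartheta$. It follows that for $r\le(1/2-\eps)n$, the graph $K(n,r)_p$ has Shannon capacity exactly $\binom{n-1}{r-1}$ with high probability once its expected degree exceeds $C(\eps)n^3$.

We now outline the proofs. The calculation behind the ratio bound shows that a large set with few edges is close to a subspace of small dimension. Das and Tran~\cite{DT} start from the same observation, and then apply a stability theorem of Filmus~\cite{Fil}. Instead, we \emph{count} the sets close to the subspace. This proves Theorem~\ref{t:general}. It also shows that, near the threshold, a large independent set of $G_p$ is so close to the subspace that symmetry and integrality alone can round it to an extremal set. These two lemmas are in Section~\ref{s:edges}. In Section~\ref{s:proof} we combine them with a first moment argument to prove Theorems~\ref{t:general} and~\ref{t:main}. The corollaries are deduced in Section~\ref{s:app}. Section~\ref{s:ref} contains the proof of Theorem~\ref{t:theta} and a version of Theorem~\ref{t:main} for graphs with many extremal sets. We end with some open problems in Section~\ref{s:conc}.

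\section{Preliminaries}\label{s:prelim}
Throughout, $V$ is the vertex set of $G$, and we write $N=|V|$ and $\alpha=\alpha(G)$. For $I\subset V$, let $e(I)$ be the number of edges of $G$ inside $I$, and let $\one_I\in\R^V$ be its indicator vector; we abbreviate $\one_V$ to $\one$. Inner products and $\ell_p$-norms are not normalised, $\|\cdot\|_\op$ is the operator norm, and logarithms are natural unless a base is shown.

A family of sets \emph{shatters} $X$ if every subset of $X$ is the intersection of $X$ with a member of the family. We need the lemma of Sauer~\cite{Sau} and Shelah~\cite{She}.

\begin{theorem}\label{sauer}
A family of subsets of an $N$-set that shatters no set of size $k+1$ has at most $\sum_{i\le k}\binom Ni\le(N+1)^k$ members.\qed
\end{theorem}

The next two results are used only for Theorem~\ref{t:theta}. The first collects facts from~\cite{Lov}.

\begin{theorem}\label{lovasz}
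Deleting edges does not decrease $\vartheta$. If a symmetric matrix supported on the edges of an $N$-vertex graph $G$ has all row sums equal to $d>0$ and least eigenvalue $-\tau$, then $\vartheta(G)\le\tau N/(d+\tau)$. Equality holds for the adjacency matrix of a regular edge-transitive graph.\qed
\end{theorem}

The second is Bernstein's inequality, in the form for matrices due to Tropp~\cite{Tro}.

\begin{theorem}\label{bernstein}
Let $X_1,\dots,X_n$ be independent symmetric $D\times D$ random matrices with mean zero. If $\|X_i\|_\op\le b$ for all $i$ and $\|\sum_i\mathbb{E}X_i^2\|_\op\le v$, then for all $y>0$,
\[
\Prob\Bigl(\bigl\|\textstyle\sum_iX_i\bigr\|_\op\ge y\Bigr)\le2D\exp\left(-\dfrac{y^2/2}{v+by/3}\right).\qed
\]
\end{theorem}

Symmetry will enter only through the following standard observation.

\begin{proposition}\label{flat}
Let a group act transitively on a set $X$, and let $F\subset\R^X$ be an invariant subspace of dimension $k$. Then the orthogonal projection onto $F$ has all its entries at most $k/|X|$ in absolute value. In particular, $\|f\|_\infty\le k\|f\|_1/|X|$ for all $f\in F$.
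\end{proposition}
\begin{proof}
The projection commutes with the group and has trace $k$, so every diagonal entry is $k/|X|$. It is positive semidefinite, so no entry is larger in absolute value.
\end{proof}

\section{The number of edges in a large set}\label{s:edges}
Let $W$ be a tight certificate for $G$, with row sum $d$ and least eigenvalue $-\tau$. Fix $\gamma\in(0,1]$, and let $U$ be the span of $\one$ and of the eigenvectors of $W$ with eigenvalue less than $-(1-\gamma)\tau$. For $I\subset V$, we write $\Delta(I)$ for the \emph{square} of the Euclidean distance from $\one_I$ to $U$. We begin with the usual proof of the ratio bound, keeping the error term.

\begin{lemma}\label{edges}
If $|I|\ge\alpha$, then $2e(I)\ge\tau(|I|-\alpha)+\gamma\tau\Delta(I)$.
\end{lemma}
\begin{proof}
Write $\one_I=(|I|/N)\one+f$, so that $f\perp\one$ and $\|f\|_2^2=|I|-|I|^2/N$. Tightness means that $(d+\tau)/N=\tau/\alpha$, so
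\begin{equation}\label{e:ratio}
\langle\one_I,W\one_I\rangle=\frac{\tau|I|}{\alpha}(|I|-\alpha)+\langle f,(W+\tau)f\rangle.
\end{equation}
The left side is at most $2e(I)$. The operator $W+\tau$ is positive semidefinite, preserves $U$, and has all its eigenvalues on $U^\perp$ at least $\gamma\tau$. Hence the last term is at least $\gamma\tau\Delta(I)$.
\end{proof}

The next lemma says that few sets are close to $U$. The idea of enumerating the sets near a small eigenspace is familiar from the design of algorithms; see~\cite{ABS}. The bound on shattered sets in the proof goes back to Dudley~\cite{Dud}.

\begin{lemma}\label{count}
If $\dim U\le k$, then for every $\beta\ge0$,
\[
\sum_{I\subset V}e^{-4\beta\Delta(I)}\le(N+1)^k\bigl(1+e^{-\beta}\bigr)^N.
\]
\end{lemma}
\begin{proof}
For $u\in U$, let $[u]=\{x\in V:u(x)>1/2\}$. We claim that these sets shatter no set $X$ of size $k+1$. There is a nonzero vector $(c_x)_{x\in X}$ with $\sum_xc_xu(x)=0$ for all $u\in U$. We may assume that $\sum_xc_x\ge0$, so that some $c_x$ is positive. If $[u]\cap X=\{x:c_x>0\}$, then $\sum_xc_x(u(x)-1/2)>0$. But this sum equals $-\frac12\sum_xc_x\le0$, which proves the claim. By Theorem~\ref{sauer}, there are at most $(N+1)^k$ sets of the form $[u]$.

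If $u$ is the orthogonal projection of $\one_I$ onto $U$, then each vertex of $I\triangle[u]$ contributes at least $1/4$ to $\|\one_I-u\|_2^2$. Thus
\begin{equation}\label{e:round}
|I\triangle[u]|\le4\Delta(I).
\end{equation}
The lemma follows, since $\sum_Ie^{-\beta|I\triangle S|}=(1+e^{-\beta})^N$ for each fixed set $S$.
\end{proof}

For the rest of this section, assume the hypotheses of Theorem~\ref{t:main}; we shall not need~(iii). Now $W$ is the adjacency matrix, $U=E\oplus\R\one$ has dimension at most $Q$, and $N\ge Q^{500}$. By~\eqref{e:ratio},
\begin{equation}\label{e:extremal}
S\text{ is extremal if and only if }\one_S-\frac{\alpha}{N}\one\in E.
\end{equation}
It follows that $W\one_S=\tau(\one-\one_S)$ for extremal $S$; in other words, every vertex outside $S$ has exactly $\tau$ neighbours in $S$. Also, Proposition~\ref{flat} applied to $\one_S\in U$ gives $1\le Q\alpha/N$, so
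\begin{equation}\label{e:degree}
1+d/\tau=N/\alpha\le Q.
\end{equation}

The following lemma takes the place of the stability theorems used in earlier work. It applies only to sets extremely close to $U$, but these are the only ones we shall meet.

\begin{lemma}\label{stable}
If $|I|\in\{\alpha,\alpha+1\}$ and $\Delta(I)\le NQ^{-8}$, then there is an extremal set $S$ with $|I\triangle S|\le4\Delta(I)$.
\end{lemma}
\begin{proof}
Let $u$ be the orthogonal projection of $\one_I$ onto $U$, and let $S=[u]$. By~\eqref{e:round}, it is enough to show that $S$ is extremal.

We first show that $u$ is close to $\one_S$ at \emph{every} vertex. With products taken pointwise, we have $u^2-u=(u-\one_I)(u-\one_{V\setminus I})$. Since $\|u\|_2\le\sqrt N$, the Cauchy--Schwarz inequality gives
\[
\|u^2-u\|_1\le2\sqrt{N\Delta(I)}\le2NQ^{-4}.
\]
As $\one\in U$, the vector $u^2-u$ lies in the span of the products of two members of $U$. This span is invariant under the automorphisms of $G$ and has dimension at most $Q^2$. Hence $\|u^2-u\|_\infty\le2Q^{-2}$ by Proposition~\ref{flat}. At each vertex, the larger of $|u|$ and $|u-1|$ is at least $1/2$, and the smaller is $|u-\one_S|$. Therefore
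\[
\|u-\one_S\|_\infty\le4Q^{-2}.
\]

Now let $S_0$ be any extremal set, and let $z$ be a row of the matrix in~(ii). Both $u-(|I|/N)\one$ and $\one_{S_0}-(\alpha/N)\one$ lie in $E$, and so are orthogonal to $z$. Consequently,
\[
|\langle z,\one_S-\one_{S_0}\rangle|=\left|\langle z,\one_S-u\rangle+\frac{|I|-\alpha}{N}\langle z,\one\rangle\right|\le\frac4Q+\frac QN<1.
\]
The left side is an integer, so it is zero. This holds for every row, whence $\one_S-\one_{S_0}\in E$. By~\eqref{e:extremal}, the set $S$ is extremal.
\end{proof}

Finally, we bound the number of edges created by a small modification of an extremal set.

\begin{lemma}\label{local}
Let $S$ be extremal, and let $A\subset V\setminus S$ and $B\subset S$ satisfy $2\le|A|\le4NQ^{-8}$ and $|B|\le|A|$. Then $J=(S\setminus B)\cup A$ satisfies
\[
e(J)\ge\frac{5\tau}4+\frac{\gamma\tau}{48}(|A|+|B|).
\]
\end{lemma}
\begin{proof}
Put $a=|A|$ and $k=|A|+|B|$, so that $a\le k\le2a$ and $k\le N/(2Q)$. As $\one_S\in U$, the quantity $\Delta(J)$ is the squared distance from $\one_A-\one_B$ to $U$. By Proposition~\ref{flat}, the projection of this vector onto $U$ has squared norm at most $k^2Q/N\le k/2$. Thus $\Delta(J)\ge k/2\ge a/2$. Since $|J|\ge\alpha$, Lemma~\ref{edges} gives
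\begin{equation}\label{e:linear}
e(J)\ge\gamma\tau a/4\ge\gamma\tau k/8.
\end{equation}
We also have $e(J)\ge3\tau/2$. If $a>\tau/4$, this follows from~\eqref{e:linear}, because $\gamma\tau\ge24$. If $a\le\tau/4$, it holds because each of the $a\ge2$ vertices of $A$ has at least $3\tau/4$ neighbours in $S\setminus B$. Averaging the two bounds $3\tau/2$ and $\gamma\tau k/8$ with weights $5/6$ and $1/6$ proves the lemma.
\end{proof}

\section{Proofs of the main results}\label{s:proof}
The first theorem needs only Lemmas~\ref{edges} and~\ref{count}.

\begin{proof}[Proof of Theorem~\ref{t:general}]
Take $\gamma=1/2$, so that $\dim U=m+1\le2m$. By Lemma~\ref{edges}, a set $I$ of size $\alpha+1$ spans at least $\tau/2+\tau\Delta(I)/4$ edges. It is independent in $G_p$ with probability at most $e^{-pe(I)}$. By Lemma~\ref{count} with $\beta=p\tau/16\ge m\log N$, the expected number of independent sets of size $\alpha+1$ in $G_p$ is at most
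\[
e^{-p\tau/2}(N+1)^{2m}\bigl(1+e^{-\beta}\bigr)^N\le N^{-8m}N^{4m}(1+1/N)^N\le3N^{-4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Set
\[
T_-=\frac{\log N-\log\log N}{\tau},\qquad T_+=\frac{\log N+3\log Q}{\tau-1},\qquad\Delta_0=NQ^{-8}.
\]
Since $\tau\ge24$ and $N\ge Q^{500}$, we have $\tau T_-\ge\frac12\log N$ and $\tau T_+\le2\log N$. We show that three events hold with high probability, and then deduce the theorem from them.

\textbf{Step 1: $T_-<T_1\le T_2\le T_+$.}
Fix an extremal set $S$. As $\tau\le d$, at least $N/2$ vertices lie outside $S$. Independently, each of them has no neighbour in $S$ at time $T_-$ with probability $e^{-\tau T_-}=(\log N)/N$. Hence $\Prob(T_1\le T_-)\le N^{-1/2}$.

In the other direction, a given vertex outside $S$ has at most one neighbour in $S$ at time $T$ with probability at most $(1+\tau T)e^{-(\tau-1)T}$. By~(iii) and the union bound,
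\[
\Prob(T_2>T_+)\le QN(1+2\log N)N^{-1}Q^{-3}\le3/Q=o(1).
\]

\textbf{Step 2: every set $I$ with $|I|\ge\alpha$ that is independent at time $T_-$ has $\Delta(I)\le\Delta_0$.}
We have $\gamma\tau T_-/2\ge125\log Q$. By Lemma~\ref{edges}, a set $I$ with $|I|\ge\alpha$ and $\Delta(I)>\Delta_0$ is independent at time $T_-$ with probability
\[
e^{-T_-e(I)}\le Q^{-125\Delta(I)}\le Q^{-93\Delta_0}Q^{-32\Delta(I)}.
\]
By Lemma~\ref{count} with $\beta=8\log Q$, these probabilities sum to at most
\[
Q^{-93\Delta_0}(N+1)^Q(1+Q^{-8})^N\le\exp\bigl(-93\Delta_0+2Q^2+\Delta_0\bigr).
\]
This is $o(1)$, because $\Delta_0\ge\sqrt N\ge2Q^2$.

\textbf{Step 3: there is no obstruction.}
Here an \emph{obstruction} is a pair $(S,F)$, where $S$ is an extremal set and $F$ is a subtree of $G$, with the following properties. Write $A=V(F)\setminus S$ and $B=V(F)\cap S$.
\begin{itemize}
\item Every edge of $F$ joins $A$ to $B$, and $2\le|A|\le4\Delta_0$ and $|B|\le|A|$.
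\item Every edge of $F$ has arrived by time $T_+$.
\item The set $J=(S\setminus B)\cup A$ is independent at time $T_-$.
\end{itemize}
The count is like that of Hall violators in a random bipartite graph~\cite{ER}. Fix a pair with the first property and with $|V(F)|=k$. No edge of $F$ lies inside $J$, so the last two properties are independent events. By Lemma~\ref{local}, they both hold with probability at most
\[
T_+^{\,k-1}\exp\left(-\frac{5\tau T_-}4-\frac{\gamma\tau T_-}{48}k\right).
\]
There are at most $4^{k-1}$ rooted plane trees on $k$ vertices, so $G$ has at most $N(4d)^{k-1}$ subtrees on $k$ vertices. By~\eqref{e:degree}, $4dT_+\le8Q\log N\le Q^4$. Also $\gamma\tau T_-/48\ge5\log Q$. The expected number of obstructions is therefore at most
\begin{equation}\label{e:trees}
QNe^{-5\tau T_-/4}\sum_{k\ge1}Q^{4k}Q^{-5k}\le QN^{-1/4}(\log N)^{5/4}=o(1).
\end{equation}

\textbf{Step 4: conclusion.}
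Assume that the events in Steps 1--3 hold. Before time $T_1$, some extremal set can be extended by a vertex, so $T_\alpha\ge T_1$. Before time $T_2$, there is an independent set $(S\setminus\{y\})\cup\{x\}$ with $S$ extremal, $y\in S$ and $x\notin S$. This set is not independent in $G$, since $\tau\ge2$. Hence $T_\EKR\ge T_2$.

Suppose that a set $I$ of size $\alpha+1$ is independent at time $T_1$. It is then independent at time $T_-$. By Step 2 and Lemma~\ref{stable}, there is an extremal set $S$ with $|I\triangle S|\le4\Delta_0$. Consider the bipartite graph formed by the edges of $G^{T_1}$ between $I\setminus S$ and $S\setminus I$. It contains every edge of $G^{T_1}$ from $I\setminus S$ to $S$, as $I$ is independent.

Since $|I\setminus S|>|S\setminus I|$, some component of this graph has parts $A\subset I\setminus S$ and $B\subset S\setminus I$ with $|A|>|B|$. By the definition of $T_1$ we have $|B|\ge1$, so $|A|\ge2$. The set $(S\setminus B)\cup A$ is independent at time $T_1$, and hence at time $T_-$. Thus $S$ and a spanning tree of the component form an obstruction. This contradiction shows that $T_\alpha=T_1$.

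Finally, suppose that a set $I$ of size $\alpha$ is independent at time $T_2$ but is not extremal. Choose $S$ as before, and form the same bipartite graph at time $T_2$. Now $|I\setminus S|=|S\setminus I|>0$, so some component has $A\ne\varnothing$ and $|A|\ge|B|$. By the definition of $T_2$ we have $|B|\ge2$, and again we obtain an obstruction. Since $\alpha(G^{T_2})=\alpha$ by the previous paragraph, it follows that $T_\EKR=T_2$.
\end{proof}

\section{Applications}\label{s:app}
Condition (ii) of Theorem~\ref{t:main} is automatic in the following situation. Suppose that $E$ is an eigenspace of some $k$-regular graph $\Gamma$ on $V$, with eigenvalue $\theta$. By~\eqref{e:extremal}, which uses only tightness, $E$ contains a nonzero rational vector. So the algebraic integer $\theta$ is rational, and hence is an integer, with $|\theta|\le k$. Subtracting $\theta$ from the diagonal of the adjacency matrix of $\Gamma$, we see that (ii) holds whenever $Q\ge2k$.

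\begin{proof}[Proof of Corollary~\ref{c:examples}]
In each case, $G$ is the distance-$r$ graph of a distance-transitive graph $\Gamma$ of diameter $r$, namely a Grassmann graph, a dual polar graph or a Hamming graph. Let $V_0,\dots,V_r$ be the eigenspaces of $\Gamma$ in their usual order, and let $\lambda_i$ be the eigenvalue of $G$ on $V_i$. The valencies, eigenvalues and multiplicities quoted below are standard; see~\cite{BCN,GM,Sta}. We shall see that $E=V_1$ and that we may take $\gamma=1/2$. In each case the ratio bound $N/(1+\lambda_0/|\lambda_1|)$ is the size of the families described, so the adjacency matrix is tight.

(a) Here $N=\qb{n}{r}\ge q^{rn/2}$ and
\[
\lambda_i=(-1)^iq^{r(r-i)+\binom i2}\qb{n-r-i}{r-i},
\]
so $|\lambda_{i+1}|\le|\lambda_i|/q$. We have $\dim V_1<q^n$, and $\Gamma$ has valency less than $q^{n+1}$. An extremal set consists of all the subspaces through a point or, if $n=2r$, of all those in a hyperplane~\cite{Hsi,FW,Tan}. We may take $Q=q^{2n}$.

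(b) Here $N=\prod_{i=0}^{r-1}(q^{i+c}+1)\ge q^{\binom r2}$ and
\[
\lambda_i=(-1)^iq^{\binom{r-i}2+\binom i2+c(r-i)},
\]
so $|\lambda_i/\lambda_1|=q^{-(i-1)(r+c-i-1)}$. For odd $i\ge3$ this is at most $1/q$, since either $c\ge3/2$, or $c=1$ and $i\le r-1$. The number of points and $\dim V_1$ are both at most $q^{2r+2}$, and $\Gamma$ has valency at most $q^{r+2}$. Pepe, Storme and Vanhove~\cite{PSV} showed that in these spaces, an extremal set consists of all the generators through a point. We may take $Q=q^{3r}$.

(c) Here $N=q^r$ and $\lambda_i=(-1)^i(q-1)^{r-i}$. Both $\dim V_1$ and the valency of $\Gamma$ equal $r(q-1)$. The extremal sets are the $rq$ sets obtained by fixing one letter~\cite{GL}. We may take $Q=2rq$.

In all three cases, $\log Q/\log N\to0$ and $\tau/\log N\to\infty$ as $r\to\infty$, uniformly in the other parameters. So Theorem~\ref{t:main} applies once $r$ exceeds an absolute constant. Moreover, as $r\to\infty$, both hitting times are $(1+o(1))\log N/\tau=o(1)$ with high probability. Since $p=1-e^{-T}$, the sharp threshold follows.
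\end{proof}

For $K(n,r)$, the same argument applies with $\Gamma$ the Johnson graph, $\lambda_i=(-1)^i\binom{n-r-i}{r-i}$, $Q=n^2$ and $\gamma=(n-2r)/n$. As $\log N\ge r\log(n/r)$, this gives the range stated in the introduction.

\begin{proof}[Proof of Corollary~\ref{c:wilson}]
We recall Wilson's certificate~\cite{Wil}. For $0\le i<t$, let $B_i$ be the matrix, indexed by $r$-sets, whose $(X,Y)$ entry is $\binom{|X\setminus Y|}{r-i}$. It is supported on the edges of $K(n,r,t)$, and its entries are at most $r^i$. On the $j$th eigenspace of the Johnson scheme, which has dimension $\binom nj-\binom n{j-1}$, its eigenvalue is $(-1)^j\binom{r-j}{i}\binom{n-r-j+i}{r-j}$. Wilson proved that for $n\ge(t+1)(r-t+1)$, the matrix
\[
\Omega=\sum_{i=0}^{t-1}(-1)^{t-1-i}\binom{r-1-i}{r-t}\binom{n-r-t+i}{r-t}^{-1}B_i
\]
has least eigenvalue $-1$ and row sum $\binom nr/\binom{n-t}{r-t}-1$.

Since $\binom{r-1-i}{r-t}\le r^{t-1-i}$, the matrix $\tau\Omega$ is a tight certificate, with least eigenvalue $-\tau$, where
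\[
\tau=\frac{1}{tr^{t-1}}\binom{n-r-t}{r-t}\ge Mn^{-2t}.
\]
Our assumptions give $(r-t)/(n-r-t)\le3/4$. Hence, for $j\ge t$,
\[
\binom{n-r-j+i}{r-j}\le\Bigl(\frac34\Bigr)^{j-t}\binom{n-r-t+i}{r-t},
\]
and the $j$th eigenvalue of $\Omega$ is at most $tr^{t-1}(3/4)^{j-t}$ in absolute value. It can be less than $-1/2$ only if $j=O_t(\log r)$, so $m\le n^{O_t(\log r)}$. The first assertion now follows from Theorem~\ref{t:general}.

For the second, let $S$ consist of the $r$-sets containing $[t]$. Each of the $t\binom{n-t}{r-t+1}$ sets meeting $[t]$ in exactly $t-1$ points has exactly $M$ neighbours in $S$. If $p\le1/M$, each of them independently loses all these neighbours with probability at least $1/4$. So $S$ can be extended with high probability.

Finally, $\log M\ge(r-t)\log\frac{n-r-t}{r-t}$ is at least a constant multiple of $r\log(n/r)$. It follows that $\log n\log r=o(\log M)$ as $r\to\infty$.
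\end{proof}

\section{Refinements}\label{s:ref}
\subsection{Graphs with many extremal sets}
Without condition (iii), our argument no longer gives the hitting time. It still replaces the term $m\log N$ of Theorem~\ref{t:general} by a logarithm.

\begin{proposition}
Suppose that $G$ satisfies the hypotheses of Theorem~\ref{t:main} other than \textup{(iii)}, and has $K$ extremal sets. If $p\tau-\log(NK)\to\infty$ as $N\to\infty$, then $\alpha(G_p)=\alpha(G)$ with high probability.
\end{proposition}
\begin{proof}
We may assume that $p<1$. Let $T=-\log(1-p)\ge p$. Then $\Prob(T_1>T)\le KNe^{-\tau T}=o(1)$, and Step 2 did not use (iii). Repeat Step 3 with $T$ in place of both $T_-$ and $T_+$. The bound~\eqref{e:trees} becomes
\[
KNe^{-5\tau T/4}\sum_{k\ge1}\bigl(4Q\tau Te^{-\gamma\tau T/48}\bigr)^k.
\]
The expression in brackets is decreasing in $T$ for $\tau T\ge\log N$, so it is at most $4Q^2Q^{-10}$. Hence there is no obstruction with high probability, and the argument of Step 4 applies at time $T$.
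\end{proof}

\subsection{The theta function}
To prove Theorem~\ref{t:theta}, we construct weights on $G_p$ that reproduce the action of the adjacency matrix on its least eigenspace exactly. The construction adapts the `golfing scheme' of Gross~\cite{Gro} from the theory of matrix completion~\cite{CR}.

\begin{proof}[Proof of Theorem~\ref{t:theta}]
Let $A$ be the adjacency matrix, and let $U$ be the span of $\one$ and the least eigenspace. It is enough to find a symmetric matrix $W$, supported on the edges of $G_p$, such that
\begin{equation}\label{e:goal}
(W-A)U=0\qquad\text{and}\qquad\|W-A\|_\op\le\gamma\tau.
\end{equation}
Indeed, such a $W$ has row sum $d$ and least eigenvalue $-\tau$, and Theorem~\ref{lovasz} applies. Note that $\gamma\tau\ge1$, by the hypothesis and the fact that $p\le1$.

Identify the symmetric matrices supported on the edges of $G$ with vectors indexed by the edges. Let $\mathbf e_f$ be the basis vector of the edge $f$. With $\ell_2$-norms taken in this space, we have $\|X\|_\op\le\sqrt2\|X\|_2$. Let $\mathcal Z$ be the subspace of those $X$ with $XU=0$, and let $P$ be the orthogonal projection onto $\mathcal Z^\perp$. The subspace $\mathcal Z$ is invariant under automorphisms and has codimension at most $N(m+1)$. As there are $Nd/2$ edges, Proposition~\ref{flat} gives
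\begin{equation}\label{e:leverage}
|P_{fg}|\le\ell\quad\text{and}\quad\sum_gP_{fg}^2=P_{ff}\le\ell,\qquad\text{where }\ell=4m/d.
\end{equation}

Let $k=\lceil2\log_2N\rceil+4$ and $s=p/(k+1)$; for large $C$ we have $s\ge1/N$. We may assume that $G_p$ contains $k+1$ independent copies of $G_s$. Let $D_j$ be the diagonal operator that multiplies the coordinates of the edges of the $j$th copy by $1/s$ and kills the other coordinates. Starting from $R_0=A$, define
\[
\xi_j=R_{j-1}-D_jR_{j-1}\qquad\text{and}\qquad R_j=P\xi_j\qquad(1\le j\le k).
\]
We claim that with probability at least $1-1/N$, we have for all $j\le k$
\begin{equation}\label{e:golf}
\|R_j\|_\infty\le\tfrac12\|R_{j-1}\|_\infty\qquad\text{and}\qquad\|\xi_j-R_j\|_\op\le\tfrac14\gamma\tau\|R_{j-1}\|_\infty,
\end{equation}
and in addition $\|P-PD_{k+1}P\|_\op\le1/2$.

To see this, condition on $R_{j-1}$ and scale so that $\|R_{j-1}\|_\infty=1$. The coordinates of $\xi_j$ are independent with mean zero, and their absolute values and variances are at most $1/s$. Apply Theorem~\ref{bernstein} to each coordinate of $R_j$, where by~\eqref{e:leverage} we may take $b=v=\ell/s$. This shows that the first inequality in~\eqref{e:golf} fails with probability at most $2N^2e^{-s/(10\ell)}$. The same bound holds for the failure of the estimate on $P-PD_{k+1}P$. That operator is a sum of independent mean-zero multiples of the operators $(P\mathbf e_f)(P\mathbf e_f)^{\mathsf T}$, and we may again take $b=v=\ell/s$.

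For the second inequality, write $\xi_j-R_j=\sum_f\xi_j(f)X_f$, where $X_f$ is the projection of $\mathbf e_f$ onto $\mathcal Z$; thus $\|X_f\|_\op\le\sqrt2$. Squaring these as $N\times N$ matrices, we have $\sum_fX_f^2=\sum_iZ_i^2$ for any orthonormal basis $(Z_i)$ of $\mathcal Z$. Extend this basis to an orthonormal basis of the whole space. The sum of the squares of such a basis does not depend on the basis, and equals $\sum_f\mathbf e_f^2$, which is $d$ times the identity. Hence $\|\sum_fX_f^2\|_\op\le d$. Now Theorem~\ref{bernstein}, with $b=\sqrt2/s$ and $v=d/s$, bounds the failure probability by $2Ne^{-s(\gamma\tau)^2/(40d)}$. If $C$ is large enough, all these failure probabilities sum to at most $1/N$, as claimed.

Assume that the estimates in the claim hold. Then $PD_{k+1}P$ is invertible on $\mathcal Z^\perp$, with an inverse of norm at most $2$. So there is a $Y$, supported on the last copy of $G_s$, with $PY=R_k$ and $\|Y\|_2\le2N\|R_k\|_2$. Also $\|R_k\|_2\le N2^{-k}$. Set
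\[
W=Y+\sum_{j=1}^kD_jR_{j-1},
\]
which is supported on $G_p$. Since $D_jR_{j-1}=R_{j-1}-R_j-(\xi_j-R_j)$, the sum telescopes to give
\[
W-A=(Y-R_k)-\sum_{j=1}^k(\xi_j-R_j).
\]
Each bracket lies in $\mathcal Z$. By~\eqref{e:golf}, $\|W-A\|_\op\le5N^22^{-k}+\gamma\tau/2\le\gamma\tau$. This proves~\eqref{e:goal}.
\end{proof}

For $K(n,r)$ with $r\le(1/2-\eps)n$, we have $m=n-1$, $d/\tau<n/r$ and $\log N\le\min\{n,r\log(en/r)\}$, and we may take $\gamma=2\eps$. So $pd\ge C(\eps)n^3$ suffices, as stated in the introduction.

\section{Conclusion}\label{s:conc}
We leave three questions. The first concerns condition (ii) of Theorem~\ref{t:main}. It was used just once, to show that an indicator vector which is uniformly close to $U$ lies in $U$. Can it be dropped?

Second, Theorem~\ref{t:main} is restricted to unweighted certificates. Wilson's certificate can place large weights on comparatively rare edges, and Lemma~\ref{edges} is then too weak for Step 2 at the threshold. We expect nonetheless that $T_\alpha=T_1$ with high probability for $K(n,r,t)$ in the interior of Wilson's range.

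Finally, Theorems~\ref{t:main} and~\ref{t:theta} leave a range of $p$ in which $\alpha(G_p)=\alpha(G)$ but we do not know whether the theta function certifies this. For the Kneser graph with $r/n$ fixed, the independence number settles down when the expected degree is of order $n$. Is the same true of the theta function and of the Shannon capacity?

\end{document}
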